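# Spontaneous light emission by atomic hydrogen: Fermi's golden rule at all times, with error bars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2p–1s transition of hydrogen in the two-level model with the exact atom–field coupling. We keep the counter-rotating terms and every photon number, and we work at the physical value of the fine structure constant. We prove that the survival probability stays within $2\times10^{-11}$ of an explicit function at all times. Its maximal deviation from the golden-rule exponential is $(5.966\pm0.003)\times10^{-8}$, and no other decay rate does better at this accuracy. The proof rests on a nonasymptotic estimate that holds for a whole class of couplings. The same estimate shows that the dipole approximation is off by $4.9\times10^{-6}$ after one lifetime, for every cutoff between ten times the transition frequency and the Compton frequency. It also identifies the best cutoff once the decay rates are matched.

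## 1 Introduction

The golden rule for atomic decay is usually derived with three approximations: the dipole approximation, the rotating wave approximation and first order perturbation theory. For the 2p–1s transition of hydrogen, Debierre, Durt, Nicolet and Zolla [1] removed the first one. They found a maximal deviation from the golden rule of order $10^{-8}$ to $10^{-7}$, and proposed a cutoff with which the dipole approximation follows the exact coupling. Their calculation is of first order, so it covers only times much shorter than the lifetime.

Facchi and Pascazio [2] solved the rotating wave model at all times, and Giacosa and Kyzioł [3] studied its decay law numerically. With the counter-rotating terms, arbitrarily many photons appear and this solution is lost. Zheng, Zhu and Zubairy [4] treated these terms by a unitary transformation, neglecting the multiphoton remainder.

The rigorous theory of radiative decay goes back to Bach, Fröhlich and Sigal [5]. It covers atoms with all their levels and an ultraviolet cutoff. With $g=\alpha^{3/2}$, the survival amplitude is exponential up to $O(g^\epsilon)$ for $\epsilon<1/3$ [6], and up to $O(g^{2/3})$ [7]. These results, like those for the two-level atom [8], require $g$ to lie below an unspecified threshold and contain unspecified constants. They therefore give no number at $\alpha=1/137$. Explicit time-uniform bounds are known for master equations [9, 10], but they bound the non-Markovian correction without determining it.

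Here we determine that correction for the Hamiltonian of [1], with none of the three approximations. Let $P(t)$ be the survival probability, $\Gamma$ the golden-rule rate and $\delta(t)$ the first order deviation computed in [1]. We prove that

$$
\sup_{t\ge0}\left|P(t)-(1-\delta(t))\,e^{-\Gamma_*t}\right|\le2\times10^{-11},\qquad
\sup_{t\ge0}\left|P(t)-e^{-\Gamma t}\right|=(5.966\pm0.003)\times10^{-8},
$$

where $\Gamma_*$ is an explicit, radiatively corrected rate. To our knowledge this is the first controlled determination of the decay law at the physical coupling beyond the rotating wave approximation.

Sect. 2 fixes the model. In sects. 3.1–3.3 we derive a general decay law with explicit constants. We apply it to the exact coupling in sect. 3.4 and to the dipole approximation in sect. 3.5. All numerical values come from closed formulas, and no simulation is used.

## 2 The two-level atom with counter-rotating terms

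### 2.1 Setting of the problem

We set $\hbar=1$ and take the transition frequency $\omega_0$ as the unit of frequency. The two levels are $|\mathrm g\rangle=|1\mathrm s\rangle$ and $|\mathrm e\rangle=|2\mathrm p,m=0\rangle$. Both orbitals are real, so the diagonal elements of $\mathbf A\cdot\mathbf p$ vanish. The transition couples to one family of modes, labelled by frequency, with $[a(\omega),a^\dagger(\omega')]=\delta(\omega-\omega')$. With a suitable choice of phases,

$$
H=|\mathrm e\rangle\langle\mathrm e|+H_R+\sigma_x\phi,\qquad
H_R=\int_0^\infty\omega\,a^\dagger a\,d\omega,\qquad
\phi=\int_0^\infty f\,(a+a^\dagger)\,d\omega .
\tag{1}
$$

The exact matrix element [1, 2, 11] gives the spectral density

$$
J=f^2=\lambda^2\omega F(\omega),\qquad F(\omega)=\left(1+\frac{\omega^2}{X^2}\right)^{-4},\qquad
\lambda^2=\frac2\pi\left(\frac23\right)^9\alpha^3,\qquad X=\frac{\omega_{\mathrm X}}{\omega_0}=\frac4\alpha .
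\tag{2}
$$

For $\alpha=1/137.036$ we have $\lambda^2=6.43509\times10^{-9}$ and $X=548.144$. The golden-rule rate is $\Gamma=2\pi J(1)$. As in [1], the survival probability is $P(t)=|\langle\mathrm e,0|e^{-iHt}|\mathrm e,0\rangle|^2$.

The evolution preserves the subspace in which the atom is excited exactly when the photon number is even. We identify this subspace with Fock space, whose vacuum is $\Omega$. Let $\Pi$ be the photon number parity, and set

$$
H_\pm=H_R+\phi\pm\tfrac12\Pi .
$$

These operators are self-adjoint on the domain of $H_R$, and $P(t)=|c(t)|^2$ with $c(t)=\langle\Omega,e^{-iH_+t}\Omega\rangle$.

### 2.2 Admissible couplings and the first order result

We treat two kinds of spectral density $J\ge0$ with $J(1)>0$. Each comes with a contour $C$ and a time horizon $T$.

- **(i)** $J$ is analytic in the sector $-\pi/4\le\arg\omega\le0$, $\omega\neq0$, and is bounded there by a multiple of $|\omega|(1+|\omega|)^{-3}$. Then $C$ is the ray $\omega=re^{-i\pi/4}$ and $T=\infty$.
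- **(ii)** $J$ is proportional to $\omega$ on $[0,Y]$ and vanishes beyond, with $Y\ge10$. Then $C$ is the broken line $0\to Y(1-i)/2\to Y$ and $T=2/\Gamma$.

For $\omega,\omega'\in C$, elementary geometry gives

$$
|1-\omega|\ge\frac1{\sqrt2},\qquad |1+\omega|\le(1+\sqrt2)|1-\omega|,\qquad |\omega+\omega'|\ge1.8\,|\omega\omega'|^{1/2}.
\tag{3}
$$

Define

$$
d\mu=\frac{J(\omega)\,d\omega}{(1+\omega)^2},\qquad q=\min\left(T,\frac1{|\mathrm{Im}\,\omega|}\right),\qquad w=1+|1+\omega|\,q .
$$

Our only smallness assumption is that some number $M$ satisfies

$$
\int_C w\,\max(1,|\omega|^{-1/2})\,|d\mu|\le M,\qquad 2\Gamma\le M\le\frac{\sqrt\Gamma}{100}.
\tag{4}
$$

We put $\varepsilon=M^3/\Gamma$. Then $M\le5\times10^{-5}$ and $M^2\le\varepsilon/2$. On $C$ we have $w\ge2.4$ and $w\ge1+q$, so $\int_C|d\mu|\le M/2.4$. Below, $O^*(x)$ denotes a quantity of modulus at most $x$, and integrals without limits run over $C$.

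First order perturbation theory gives the survival probability $1-\Gamma t-\delta(t)$, where

$$
\delta(t)=\int_0^\infty J(\omega)\,\frac{4\sin^2[(\omega-1)t/2]}{(\omega-1)^2}\,d\omega-\Gamma t .
\tag{5}
$$

The integrand is twice the real part of $J\,[1-e^{-i(\omega-1)t}-i(\omega-1)t]/(\omega-1)^2$, which is regular at $\omega=1$. We move the integration to $C$ and use $\mathrm{Im}\int J\,d\omega/(\omega-1)=\pi J(1)$. This gives

$$
\delta(t)=2\,\mathrm{Re}\left[R(0)-e^{it}R(t)\right],\qquad R(t)=\int\frac{J(\omega)e^{-i\omega t}}{(1-\omega)^2}\,d\omega .
\tag{6}
$$

For $t\le T$, (3), (4) and the inequality $te^{t\,\mathrm{Im}\,\omega}\le q$ give

$$
|R(t)|\le2.43M,\qquad t\,|R(t)|\le5.83M .
\tag{7}
$$

## 3 Nonperturbative dynamics and Fermi's golden rule

We first bound all multiphoton amplitudes at complex frequencies, uniformly in time. We then find a combination of amplitudes that obeys a damped scalar equation with a very small source. The damping prevents the error from accumulating.

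Several ingredients are borrowed. The pull-through formula and the use of complex photon frequencies are standard [5]. The displacement of the field in sect. 3.2 is of the type introduced by Silbey and Harris [12] and used in [4]. The idea of bounding the remainder of an evolution equation uniformly in time, using only the field correlations, is found in [9].

### 3.1 Complex frequencies: a bound for all times

Since $a(\omega)$ anticommutes with $\Pi$, the pull-through formula reads $a(\omega)H_\pm=(H_\mp+\omega)a(\omega)+f(\omega)$. Let $H_{(n)}=H_+$ for even $n$ and $H_{(n)}=H_-$ for odd $n$. Set $\Xi_0(t)=e^{-iH_+t}\Omega$. For complex $\omega_1,\dots,\omega_n$, define recursively

$$
\Xi_n(\omega_1,\dots,\omega_n;t)=-i\int_0^t e^{-i(H_{(n)}+\omega_1+\dots+\omega_n)(t-s)}\sum_{j=1}^n\Xi_{n-1}(\dots,\widehat{\omega_j},\dots;s)\,ds,
\tag{8}
$$

where the hat marks an omitted argument. These vectors are entire functions of the frequencies. For almost all positive frequencies, the pull-through formula yields

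$$
a(\omega_1)\cdots a(\omega_n)\,\Xi_0(t)=f(\omega_1)\cdots f(\omega_n)\,\Xi_n .
$$

The formula may be applied term by term to the Dyson series in $\phi$. Indeed, the $k$-th term has at most $k$ photons and norm at most $(2\|f\|t)^k/\sqrt{k!}$.

The operators $e^{-iH_\pm t}$ are unitary, so induction on $n$ gives

$$
\|\Xi_n\|\le\prod_{j=1}^n\int_0^te^{s\,\mathrm{Im}\,\omega_j}\,ds .
\tag{9}
$$

To see this, note that the product $p_n$ on the right solves $\dot p_n=(\sum_j\mathrm{Im}\,\omega_j)p_n+\sum_jp_{n-1}$ with $p_n(0)=0$. This is the recursion obtained by taking norms in (8). In particular, $\|\Xi_n\|\le\prod_jq(\omega_j)$ on $C$ for all $t\le T$.

### 3.2 The displaced field: equations of motion

Put

$$
\chi=\frac f{1+\omega},\qquad b=a+\chi,\qquad B=\int_0^\infty\chi\,b\,d\omega,\qquad \nu=\int d\mu=\|\chi\|^2,\qquad \eta=e^{-2\nu}.
$$

Then $\nu\le0.42M$ and $0<1-\eta\le0.84M$. We add a common real constant to $H_\pm$, which changes neither $P$ nor (9), so that

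$$
H_\pm=\int_0^\infty\omega\,b^\dagger b\,d\omega+B+B^\dagger+\tfrac12\eta\pm\tfrac12\Pi .
$$

Let $\gamma$ be the normalised coherent state annihilated by all the $b(\omega)$. The states $\Omega$ and $\Pi\gamma$ are coherent too, and

$$
\Omega=e^{-\nu/2}e^{B^\dagger}\gamma,\qquad \Pi\gamma=\eta\,e^{2B^\dagger}\gamma,\qquad
H_\pm\gamma=\left(\tfrac12\eta+B^\dagger\pm\tfrac12\eta\,e^{2B^\dagger}\right)\gamma .
\tag{10}
$$

Define

$$
\Psi_n=\sum_{N\subset\{1,\dots,n\}}\ \prod_{j\in N}(1+\omega_j)\ \Xi_{|N|}\big((\omega_j)_{j\in N};t\big).
$$

For positive frequencies, $b(\omega_1)\cdots b(\omega_n)\Xi_0=\chi(\omega_1)\cdots\chi(\omega_n)\Psi_n$. On $C$, (9) gives $\|\Psi_n\|\le\prod_jw(\omega_j)$. Differentiating (8) and using $H_+-H_-=\Pi$, we obtain, in the weak sense,

$$
\begin{aligned}
i\dot\Psi_0&=H_+\Psi_0,\\
i\dot\Psi_1&=(H_-+\omega)\Psi_1+(1+\Pi)\Psi_0,\\
i\dot\Psi_2&=(H_++\omega+\omega')\Psi_2+(1-\Pi)\left[\Psi_1(\omega)+\Psi_1(\omega')\right]+2\Pi\Psi_0,
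\end{aligned}
\tag{11}
$$

with $\Psi_n(0)=\Omega$.

Set $u_n=\langle\gamma,\Psi_n\rangle$, $u_n^{(k)}=\langle(B^\dagger)^k\gamma,\Psi_n\rangle$ and $d_k=u_0^{(k)}$. For positive frequencies, $u_n^{(k)}$ is the integral of $u_{n+k}$ against $d\mu$ in $k$ of its variables. By analyticity this identity extends to complex frequencies. By (9) and Cauchy's theorem, the $k$ integrations can be moved to $C$. Hence, for $t\le T$,

$$
|u_n^{(k)}|\le M^k\prod_{j=1}^nw(\omega_j).
\tag{12}
$$

We now take the scalar product of (11) with $\gamma$ and use (10):

$$
\begin{aligned}
i\dot u_0&=\eta u_0+(1+\eta)d_1+\eta d_2+r_0,\\
i\dot u_1&=\omega u_1+(1+\eta)u_0+2\eta d_1+r_1,\\
i\dot u_2&=(\omega+\omega'+\eta)u_2+2\eta u_0+r_2 .
\end{aligned}
\tag{13}
$$

With $E_j[u_n]=\sum_{k\ge j}2^ku_n^{(k)}/k!$, the remainders are exactly

$$
\begin{aligned}
r_0&=\tfrac12\eta E_3[u_0],\\
r_1&=(1-\eta)u_1^{(1)}-\tfrac12\eta E_2[u_1]+\eta E_2[u_0],\\
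r_2&=u_2^{(1)}+\tfrac12\eta E_1[u_2]+\sum_{x=\omega,\omega'}\big((1-\eta)u_1-\eta E_1[u_1]\big)(x)+2\eta E_1[u_0].
\end{aligned}
$$

By (12), $E_1$, $E_2$ and $E_3$ are bounded by $2.001M$, $2.001M^2$ and $1.34M^3$ times $\prod_j w(\omega_j)$. Using $w\ge2.4$, we get

$$
|r_0|\le0.7M^3,\qquad |r_1|\le2.7M^2w(\omega),\qquad |r_2|\le5.1M\,w(\omega)w(\omega').
\tag{14}
$$

All higher photon numbers are accounted for in these three bounds.

### 3.3 The decay law: derivation

**A damped combination of amplitudes.** Introduce

$$
m(z)=\int\frac{d\mu}{z-\omega},\qquad I=\iint\frac{d\mu\,d\mu'}{\omega+\omega'} .
$$

In the disc $|z-1|\le4M$ we have $|z-\omega|\ge0.7$ on $C$. Therefore $|m|\le0.6M$, $|m'|\le0.9M$ and $|m''|\le2.5M$ there. By (3), $|I|\le0.1M^2$. Moving the contours back to the real axis shows that $I$ is real.

Consider the equation

$$
z=\eta+(1+\eta)A\,m(z)-2\eta^2I,\qquad A=\frac{1+\eta}{1-2\eta\,m(z)} .
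\tag{15}
$$

Its right-hand side maps the disc into $|z-1|\le3.3M$, and its derivative is at most $4M$ in modulus. It thus has a unique fixed point, which we call $z$ from now on. With $h(\omega)=A/(z-\omega)$,

$$
|z-\eta|\le2.5M,\quad |A-1-\eta|\le2.41M,\quad |h|\le2.9,\quad \left|h-\frac2{1-\omega}\right|\le18.2M,\quad |1-h|\le2.42 .
\tag{16}
$$

Define

$$
\ell(t)=u_0+\int h\,u_1\,d\mu-\eta\iint\frac{u_2}{\omega+\omega'}\,d\mu\,d\mu' .
$$

We differentiate $\ell$ with (13). The terms in $d_2$ cancel. The coefficient of $u_0$ is $z$, by (15). The coefficient of $u_1$ under the integral is $1+\eta+2\eta Am+\omega h=A+\omega h=zh$. Hence $i\dot\ell=z\ell+\rho$, where

$$
\rho=r_0+\int h\,r_1\,d\mu-\eta\iint\frac{r_2+(\eta-z)u_2}{\omega+\omega'}\,d\mu\,d\mu' .
$$

By (3), (4), (14) and (16),

$$
|\rho|\le\left(0.7+2.9\times2.7+\frac{5.1+2.5}{1.8}\right)M^3\le13M^3 .
\tag{17}
$$

**The decay rate.** Let $m_0=m(1)$, $m_1=m'(1)$ and $\zeta=4m_0-2\nu$, so that $|\zeta|\le3.24M$. We have $0\le(1+\eta)^2-(4-8\nu)\le12\nu^2$ and $0\le8-2\eta(1+\eta)^2\le16(1-\eta)$. Expanding the denominator of $A$ therefore gives

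$$
(1+\eta)Am=(4-8\nu)m+8m^2+O^*(10M^3).
$$

Since $|m(z)-m_0|\le0.9\times3.3M^2$, equation (15) yields $z=1+\zeta+O^*(18M^2)$. Taylor's formula then gives $m(z)=m_0+m_1\zeta+O^*(30M^3)$. Altogether,

$$
(1+\eta)Am(z)=(4-8\nu)m_0+4m_1\zeta+8m_0^2+O^*(170M^3).
$$

Define $\Gamma_*=-2\,\mathrm{Im}[(4-8\nu)m_0+4m_1\zeta+8m_0^2]$. For real $x$ near $1$ we have $\mathrm{Im}\,m(x)=-\pi J(x)/(1+x)^2$, so that

$$
\Gamma_*=\Gamma\left[1-2\nu+4\,\mathrm{Re}(m_0+m_1)+\left(\frac{J'(1)}{J(1)}-1\right)\mathrm{Re}\,\zeta\right].
\tag{18}
$$

As $\eta$ and $I$ are real, $\Gamma_z=-2\,\mathrm{Im}\,z$ satisfies $|\Gamma_z-\Gamma_*|\le340M^3$. The definition of $\Gamma_*$ also gives $|\Gamma_*-\Gamma|\le34M^2$. By (4), both rates exceed $0.99\,\Gamma$. Integrating the equation for $\ell$, and using $te^{-0.99\Gamma t}\le1/(0.99\,e\,\Gamma)$, we find

$$
\ell(t)=\ell(0)e^{-izt}+O^*(26.3\,\varepsilon),\qquad |e^{-\Gamma_zt}-e^{-\Gamma_*t}|\le126.5\,\varepsilon .
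\tag{19}
$$

**The survival amplitude.** By (10) and (12),

$$
c=e^{-\nu/2}\sum_{k\ge0}\frac{d_k}{k!}=\left(1-\frac\nu2\right)u_0+d_1+O^*(0.74M^2).
$$

The definition of $\ell$ gives $u_0=\ell-\int hu_1\,d\mu+O^*(0.56M^2)$. In particular $|u_0-\ell|\le2.91M$ and $|\ell|\le1.0002$. It follows that

$$
c=\left(1-\frac\nu2\right)\ell+\int(1-h)\,u_1\,d\mu+O^*(2M^2).
\tag{20}
$$

To evaluate $u_1$, set $v=u_1-h\ell$. Then

$$
i\dot v-\omega v=(1+\eta)u_0-A\ell+2\eta d_1+r_1-h\rho=O^*(10.3M+2.7M^2w).
$$

All the $u_n(0)$ equal $e^{-\nu/2}$. Hence $\ell(0)=1-\nu/2+\int h\,d\mu+O^*(0.4M^2)$, so $|\ell(0)-1|\le1.42M$ and $v(0)=1-h+O^*(4.4M)$. Integration bounds $|v-(1-h)e^{-i\omega t}|$ by $10.3Mw+2.7M^2wq$. By (12) and (16), the same quantity is at most $3.3w$. Thus

$$
|v-(1-h)e^{-i\omega t}|\le w\left[10.3M+\min(2.7M^2q,\,3.3)\right].
$$

In case (i), the minimum is at most the geometric mean of its two arguments, which is below $3.6M|\omega|^{-1/2}$. In case (ii), it is at most $5.4M^2/\Gamma$. In both cases, multiplying by $|1-h|$ and integrating against $|d\mu|$ gives at most $26\,\varepsilon$. So (20) becomes

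$$
c=(1+\beta)\,\ell+\tilde R(t)+O^*(2M^2+26\,\varepsilon),
$$

where

$$
\beta=-\frac\nu2+\int h(1-h)\,d\mu=O^*(3.16M),\qquad \tilde R(t)=\int(1-h)^2e^{-i\omega t}\,d\mu .
$$

Three replacements remain.

- Multiplying out gives $(1+\beta)\ell(0)=1-\tilde R(0)+O^*(5M^2)$.
- Replacing $h$ by $2/(1-\omega)$ turns $\tilde R$ into $R$. By (16), $|\tilde R-R|\le37M^2$.
- We have $|1-e^{-i(z-1)t}|\le3.3Mt$. By (7), $R(t)=e^{-izt}e^{it}R(t)+O^*(20M^2)$.

Collecting the errors, with (19) and $M^2\le\varepsilon/2$, we obtain

$$
c(t)=e^{-izt}\left[1-R(0)+e^{it}R(t)\right]+O^*(103\,\varepsilon).
$$

By (6) and (7), the squared modulus of the bracket is $1-\delta(t)+O^*(12\,\varepsilon)$, and $|\delta|\le10M$. Squaring $c$ costs at most $207\,\varepsilon$, and replacing $\Gamma_z$ by $\Gamma_*$ costs at most $127\,\varepsilon$. We have proved that, for every coupling of type (i) or (ii) satisfying (4),

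$$
\boxed{\ \left|P(t)-(1-\delta(t))\,e^{-\Gamma_*t}\right|\le400\,\frac{M^3}{\Gamma}\qquad(0\le t\le T).\ }
\tag{21}
$$

### 3.4 Exact coupling: the maximal deviation from the golden rule

The density (2) is of type (i). On the ray we have $|F|=(1+r^4/X^4)^{-2}$, $|1+\omega|\ge\max(1,r)$ and $|1+\omega|^2\ge(2+\sqrt2)r$. Splitting the integral in (4) at $r=1$ bounds it by

$$
\lambda^2\left[2+\sqrt2+\frac{1+\sqrt2}4\log(1+X^4)\right]<19\lambda^2 .
$$

The choice $M=19\lambda^2$ satisfies (4), and $400M^3/\Gamma<1.82\times10^{-11}$. Hence

$$
\boxed{\ \left|P(t)-(1-\delta(t))\,e^{-\Gamma_*t}\right|\le2\times10^{-11}\qquad\text{for all }t\ge0.\ }
\tag{22}
$$

As $\alpha\to0$, the same argument gives an error $O(\alpha^6\log^3(1/\alpha))$.

We now evaluate $\Gamma_*$ and $\delta$. For any density $J=\lambda^2\omega F$, put

$$
\kappa=2\,\mathrm{Re}\int\frac{\omega(1+\omega^2)F}{(1-\omega^2)^2}\,d\omega,\qquad Q=\mathrm{Re}\int\frac{\omega^2F}{(1-\omega^2)^2}\,d\omega .
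$$

Combining the rational factors in (18) and (6), we find

$$
\frac{\Gamma_*}\Gamma=1-\kappa\lambda^2+\frac{F'(1)}{F(1)}\,\mathrm{Re}\,\zeta,\qquad
\delta(t)=\lambda^2(\kappa+4Q)-2\,\mathrm{Re}\,[e^{it}R(t)] .
\tag{23}
$$

The substitution $s=\omega^2$ gives $\kappa=G(1)+2G'(1)$, where $G(x)$ is the principal value of $\int_0^\infty F(\sqrt s)\,ds/(s-x)$. For hydrogen, partial fractions yield

$$
G(x)=\frac{\log(X^2/x)}{p^4}-\frac1{p^3}-\frac1{2p^2}-\frac1{3p},\qquad p=1+\frac x{X^2}.
$$

Thus $\kappa=8.77931$, which differs from $2\log X-23/6$ by less than $4.4\times10^{-4}$. Since $|F'(1)/F(1)|<8/X^2$, the term in $\mathrm{Re}\,\zeta$ is below $0.0017\lambda^2$. Therefore

$$
\Gamma_*=\Gamma\left[1-(8.779\pm0.003)\lambda^2\right].
\tag{24}
$$

Rotating $C$ to the negative imaginary axis shows that $Q$ vanishes for $F=1$. We may thus replace $F$ by $F-1$ in $Q$. On the ray, $|F-1|\le4r^2/X^2$ and $|1-\omega^2|^2=1+r^4$, so

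$$
Q=\int_0^\infty\frac{F-1}{\omega^2}\,d\omega+O^*\!\left(\frac4{X^2}\int_0^\infty\frac{2r^2+1}{1+r^4}\,dr\right)=-\frac{35\pi}{32X}+O^*(5\times10^{-5}).
$$

Because $|1-\omega|^2\ge r^2/2$ on the ray, setting $F=1$ in $R(t)$ changes it by at most $16\lambda^2/(Xt)^2$. For $F=1$, we rotate $C$ to the negative real axis and obtain $e^{it}R(t)=\lambda^2\int_1^\infty(y-1)y^{-2}e^{iyt}\,dy$. Consequently

$$
\frac{\delta(t)}{\lambda^2}=8.7542+D(t)+O^*\!\left(3\times10^{-4}+\frac{32}{X^2t^2}\right),\qquad
D(t)=2\left[\mathrm{Ci}\,t+\cos t-t\left(\frac\pi2-\mathrm{Si}\,t\right)\right].
\tag{25}
$$

The combination $D$ also occurs in the regularised dipole formula of [1].

We have $D'=2(\cos t/t+\mathrm{Si}\,t-\pi/2)$ and $D''=-2\cos t/t^2$. So $D$ is concave on $(0,\pi/2)$, and its derivative vanishes at a point $t_*\in(0.875,0.876)$. The Taylor series give $\mathrm{Ci}(0.875)=0.258281$ and $\mathrm{Si}(0.875)=0.838626$, whence

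$$
D(t_*)=2\,\mathrm{Ci}\,t_*=0.51726 .
$$

For $t\ge\pi/2$, rotation of $C$ to the negative imaginary axis gives

$$
|D(t)|\le2\int_0^\infty\frac{re^{-\pi r/2}}{1+r^2}\,dr=\pi-2\,\mathrm{Si}\frac\pi2<0.41 .
$$

Hence $t_*$ is the global maximum of $D$.

The error in (25) grows at short times, so we check these separately.

- For $t\le0.013$, (5) gives $-\Gamma t\le\delta\le\lambda^2X^2t^2/6$. Thus $-0.1\lambda^2\le\delta\le8.5\lambda^2$.
- For $0.013\le t\le0.1$, we have $-5.6\le D\le-1.7$, and the error in (25) is below $0.64$.
- For $0.1\le t\le0.5$, we have $-1.8\le D\le0.33$, and the error is below $0.02$.

For $t\ge0.5$ the error is below $7.5\times10^{-4}$. It follows that $\delta\ge-0.1\lambda^2$ at all times, and that both $\sup\delta$ and $\delta(t_*)$ equal $(9.2715\pm0.0008)\lambda^2$.

Finally, (21) gives

$$
P(t)-e^{-\Gamma t}=-\delta(t)\,e^{-\Gamma_*t}+\left(e^{-\Gamma_*t}-e^{-\Gamma t}\right)+O^*(1.82\times10^{-11}).
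$$

By (24), the term in parentheses lies between $0$ and $3.3\lambda^2$. The sum of the first two terms therefore lies between $-\sup\delta$ and $3.4\lambda^2$. At $t=t_*$ it equals $-\delta(t_*)$ to within $10^{-14}$. We conclude that

$$
\boxed{\ \sup_{t\ge0}\left|P(t)-e^{-\Gamma t}\right|=(5.966\pm0.003)\times10^{-8}.\ }
\tag{26}
$$

To this accuracy, the maximum is reached at $t_*/\omega_0\simeq5.6\times10^{-17}\,$s, and it has the closed form

$$
\lambda^2\left[2\log\frac4\alpha-\frac{23}6-\frac{35\pi}{32}\alpha+2\,\mathrm{Ci}\,t_*\right].
$$

No other rate $\Gamma'$ improves on (26). If $|\Gamma'-\Gamma|\le10^{-5}\Gamma$, the exponential changes by less than $4\times10^{-13}$ at $t_*$. Otherwise, $e^{-\Gamma't}$ misses $P(t)$ by more than $3\times10^{-6}$ at $t=1/\Gamma$.

Formula (18) admits an independent check. For large $X$ we have $Q\to0$ and $\mathrm{Re}\,m_0\to-\lambda^2/2$, so that $\Gamma_*/\mathrm{Re}\,z=2\pi\lambda^2(1+2\lambda^2+\dots)$. This agrees with the value $2\tan[\pi\lambda^2/(1-2\lambda^2)]$ found by integrability methods for the Ohmic two-state system in its scaling limit [13].

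### 3.5 The dipole approximation: choice of the cutoff

Let $P_Y$ be the survival probability for the density $\lambda^2\omega$ cut off at $Y=\omega_{\mathrm C}/\omega_0$. This density is of type (ii), with golden-rule rate $\Gamma_Y=2\pi\lambda^2$.

On the second segment of $C$ we have $w|d\mu|\le\lambda^2(|\omega|^{-1}+q)|d\omega|$. Treating the first segment as in sect. 3.4, we bound the integral in (4) by

$$
\lambda^2\left[2+\sqrt2+(1+\sqrt2)\log\frac Y{\sqrt2}+1+\sqrt2\left(1+\log\frac Y{\Gamma_Y}\right)\right].
$$

We can take $M=71\lambda^2$ for all cutoffs up to the Compton frequency, that is for $Y\le5.1\times10^4$. The error in (21) is then below $10^{-9}$. For $Y\le600$ we can take $M=54\lambda^2$, and the error is below $0.065\lambda^2$.

The quantities in (23) are now

$$
\kappa_Y=\log(Y^2-1)-2-\frac2{Y^2-1},\qquad Q_Y=-\int_Y^\infty\frac{\omega^2\,d\omega}{(\omega^2-1)^2}.
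$$

An integration by parts shows that the time-dependent part of $\delta/\lambda^2$ differs from $D(t)$ by at most $4Y/[(Y-1)^2t]$.

At $t=1/\Gamma$, the contributions of $\kappa$ to the prefactor and to the rate in (21) cancel to first order. Since $4|Q_Y|\le0.41$, we obtain

$$
P(1/\Gamma)=e^{-1}+O^*(10^{-10}),\qquad P_Y(1/\Gamma)=e^{-\Gamma_Y/\Gamma}+O^*(2\times10^{-9}).
$$

Now $\Gamma_Y/\Gamma=(1+\alpha^2/16)^4$. For every cutoff between $10\,\omega_0$ and the Compton frequency, it follows that

$$
P(1/\Gamma)-P_Y(1/\Gamma)=(4.90\pm0.01)\times10^{-6}.
\tag{27}
$$

The mismatch between the two rates was noted in [1]. Equation (27) shows that no cutoff in this range compensates for it. The resulting error is about eighty times the deviation (26).

The mismatch disappears if the dipole density is multiplied by $F(1)$. We now let $P_Y$ refer to this matched model, and we set

$$
Y_0=e^{-11/12}X\simeq219 .
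$$

Take $100\le Y\le600$ and $10\le t\le2/\Gamma$. Then $\kappa_Y-\kappa=2\log(Y/Y_0)+O^*(0.001)$ and $4|Q_Y-Q|\le0.019$. The time-dependent parts of $\delta$ in the two models differ by less than $0.005\lambda^2$. The term in $\mathrm{Re}\,\zeta$ contributes less than $0.001\lambda^2$ to $P$. Adding the two errors from (21), which are $0.065\lambda^2$ and $0.003\lambda^2$, we find

$$
P(t)-P_Y(t)=2\lambda^2\log\frac Y{Y_0}\,(1-\Gamma t)\,e^{-\Gamma t}+O^*(0.1\lambda^2).
\tag{28}
$$

The main term vanishes identically only for

$$
\omega_{\mathrm C}=e^{-11/12}\,\omega_{\mathrm X}\simeq0.400\,\omega_{\mathrm X}.
$$

With this cutoff, the error is at most $0.1\lambda^2$ throughout the stated time interval. The cutoff $\omega_{\mathrm X}/\sqrt3$ of [1] reproduces the initial quadratic decay. At $t=10$, however, it leaves an error of at least $0.63\lambda^2$.

## 4 Conclusion

For the two-level model of the 2p–1s transition, the golden-rule exponential is accurate to $6\times10^{-8}$ at every time, and this figure is sharp. The first order function of [1] retains a meaning well beyond short times. By (22), it is the prefactor of an exponential whose rate carries the radiative correction (24).

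The counter-rotating terms matter at this accuracy. In the rotating wave model only the upper level is shifted, by about $0.5\lambda^2\omega_{\mathrm X}$ [2]. This lowers the rate by nearly two parts in a million, which suggests a deviation of about $6\times10^{-7}$ after one lifetime. In the Hamiltonian (1) both levels are shifted, and (24) shows that only a logarithm of $\omega_{\mathrm X}$ survives.

The results have definite limits. As in [1], the other atomic levels, the spin and the $\mathbf A^2$ term are left out. Our error bars therefore refer to the Hamiltonian (1) and not to full quantum electrodynamics. The bound (22) is absolute, so it does not resolve the much smaller power-law tail at very late times. For sharp cutoffs, the estimate covers the first two lifetimes only. Extending the explicit bounds to the atom with all its levels is the natural next problem.
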